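\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oC}{\overline C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}

\title[Geometrically finite subgroups of Coxeter groups]
{Length-generating functions for geometrically finite subgroups
of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

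\begin{document}

\begin{abstract}
We call a subgroup $H$ of a Coxeter group $W$ of finite rank geometrically
finite if the convex hulls of its orbits in the Tits cone meet finitely many
chambers modulo $H$. We prove that this class contains all finitely generated
reflection subgroups, their normalizers and all centralizers, and is closed
under finite intersections. In a hyperbolic simplex group it consists of
exactly the undistorted subgroups. For every such $H$ we show that the
elements of $H$, and the twisted involutions in $H$, have rational generating
functions with respect to the length function of $W$, and we give formulas of
Steinberg type for both. The case $H=W$ is due to Steinberg and De Man.
The formula for involutions holds for all proper cocompact actions on
complexes of oriented matroids, in particular on CAT(0) cube complexes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

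Let $(W,S)$ be a Coxeter system with $S$ finite and with length function
$\ell$, and write $A(q):=\sum_{w\in A}q^{\ell(w)}$ for $A\subseteq W$.
Steinberg's formula \cite{St} expresses $W(q)$ through the finite parabolic
subgroups. De Man \cite{DM26} recently found a companion formula for $\cc(q)$,
where $\cc$ is a union of twisted conjugacy classes of twisted involutions.
In this paper we replace $W$ by a subgroup $H$, while still measuring length
in $W$. The basic case is a reflection subgroup. Such a group is again a
Coxeter group, but $\ell$ need not be additive along its reduced words, and
geodesics of $W$ between its elements can stray arbitrarily far from it.

We overcome this by using linear convexity. Let $C$ be the open fundamental
chamber and $U^\circ$ the interior of the Tits cone. For $K\subseteq U^\circ$
put
$$
Y(K):=\{w\in W:w\oC\cap K\neq\varnothing\}.
$$
A point is \emph{regular} if it lies in an open chamber. We call $H\le W$
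\emph{geometrically finite} if, for every finite set $B$ of regular points,
$Y(\conv(HB))$ is a finite union of cosets $Hw$.

\begin{theorem}\label{thm:gf}
Let $(W,S)$ be a Coxeter system of finite rank. The class of geometrically
finite subgroups of $W$ is closed under conjugation, commensurability and
finite intersections. It contains
\begin{enumerate}[label=(\roman*)]
\item every finitely generated reflection subgroup and its normalizer;
\item every Morse subgroup;
\item the centralizer of every subset of $W$.
\end{enumerate}
If $W$ is hyperbolic relative to a family of irreducible affine standard
parabolic subgroups, then a subgroup is geometrically finite if and only if
it is finitely generated and undistorted.
\end{theorem}

The last hypothesis holds for the reflection group of every hyperbolic
Coxeter simplex of finite volume, such as the Weyl group of type $E_{10}$.

Our second theorem counts in these subgroups. Let $\ast$ be an automorphism
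of $W$ with $S^\ast=S$ and $\ast^2=\mathrm{id}$. For $J=J^\ast\subseteq S$
let $r_\ast(J)$ be the number of $\ast$-orbits in $J$. Let $\rho\in C$ take
the value $1$ on all simple roots. When $W_J$ is finite, define
$m_J(u;q)\in\Q(q)$ by
$$
\sum_{u\in W_J}m_J(u;q)\,u=\Bigl(\sum_{u\in W_J}q^{-\ell(u)}u\Bigr)^{-1}
\quad\text{in }\Q(q)[W_J].
$$

\begin{theorem}\label{thm:main}
Let $H\le W$ be geometrically finite. Write
$Y:=Y(\conv(H\rho))$ as $Hx_1\sqcup\dots\sqcup Hx_n$ with $x_1=e$, and put
$\bG_{ij}(q):=(x_i^{-1}Hx_j)(q)$. Then $H(q)=\bG_{11}(q)$ is rational, and
\begin{equation}\label{eq:main1}
\boxed{\displaystyle
\bigl(\bG(q)^{-1}\bigr)_{ij}=\sum_{J}(-1)^{|J|}
\sum_{u\in W_J\cap x_i^{-1}Hx_j}m_J(u;q),}
\end{equation}
where $J$ runs over the subsets of $S$ with $W_J$ finite and
$x_iW_J\subseteq Y$.

Suppose that $H^\ast=H$. Let $\cc\subseteq\{z\in H:z^\ast=z^{-1}\}$ be stable
under $z\mapsto h^{-1}zh^\ast$ for all $h\in H$, and put
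$\cc_i:=x_i^{-1}\cc x_i^\ast$ and $\bc(q):=(\cc_i(q))_i$.
Then $\cc(q)$ is rational, and, with $J$ as before,
\begin{equation}\label{eq:main2}
\boxed{\displaystyle
\bigl(\bG(q^2)^{-1}\bc(q)\bigr)_i=\sum_{J=J^\ast}(-1)^{r_\ast(J)}
\sum_{z\in\cc_i\cap W_J}\sum_{u\in W_J}
m_J(u;q^2)\,(-q)^{-\ell(u^{-1}zu^\ast)}.}
\end{equation}
\end{theorem}

For $H=W$ we have $n=1$, and since $\sum_um_J(u;q)=1/W_J(q^{-1})$, the two
formulas become those of Steinberg and De Man. For a reflection subgroup,
\eqref{eq:main2} extends the solution of Stembridge's problem on counting
roots by depth \cite{DM99} to every root subsystem of finite rank
(Corollary~\ref{cor:roots}). We also find that the intersection of two
finitely generated reflection subgroups is finitely presented
(Corollary~\ref{cor:fp}). The counting argument does not use reflections, and
it yields the following as well.

\begin{theorem}\label{thm:cubes}
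Let a group $\Gamma$ act properly and cocompactly on a CAT(0) cube complex or,
more generally, on a locally finite complex of oriented matroids. Let $d$ be
the metric of the $1$-skeleton, $x$ a vertex, and $\cc$ a union of conjugacy
classes of involutions in $\Gamma$. Then $\sum_{z\in\cc}q^{d(x,zx)}$ is
rational.
\end{theorem}

Rationality of $H(q)$ was known for fixed subgroups of diagram automorphisms
\cite{St} and for all subgroups of virtually abelian groups \cite{Ev}. For
Morse subgroups and centralizers it follows by combining Gersten and Short
\cite{GS} with the geodesic biautomatic structure of Osajda and Przytycki
\cite{OP}. In right-angled Coxeter groups, finitely generated reflection
subgroups are quasiconvex by Dani and Levcovitz \cite{DL}, which again gives
rationality. Viswanath \cite{Vi} and Chinello \cite{Ch} studied related series
of coset representatives and normalizers. We know of no earlier result for
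reflection subgroups of general Coxeter groups, nor of results on involutions
in the generality above. Some hypothesis on $H$ beyond finite generation is
necessary (Remark~\ref{rem:sharp}), but we do not characterize the subgroups
with rational growth.

The main outside ingredient in Theorem~\ref{thm:gf} is Dyer's theorem on
imaginary cones \cite{Dy}. Lemma~\ref{lem:hull} is a variant of familiar
descriptions of convex hulls of orbits \cite{HN,Kac}. Counting involutions
through Lefschetz numbers is De Man's idea \cite{DM26}; we replace his
filtration of the Coxeter complex by a family of convex subgraphs.
The inversion behind \eqref{eq:main1} is of a known type: see Okun and Scott
\cite{OS} for cube complexes, and \cite{AM,KL} for finite arrangements.

After the preliminaries in Section~\ref{sec:prelim}, we study orbits of
reflection subgroups in Section~\ref{sec:hulls} and produce geometrically
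finite subgroups in Section~\ref{sec:gf}. Section~\ref{sec:complex} attaches
a contractible complex to each convex subset of $U^\circ$.
Section~\ref{sec:lefschetz} contains the Lefschetz identity, from which
Section~\ref{sec:formulas} derives Theorems~\ref{thm:main} and
\ref{thm:cubes}. We end with an example.

\section{Preliminaries on the Tits cone}\label{sec:prelim}

We refer to \cite{Hu} and \cite[Appendix~D]{Da} for the facts recalled here.
Let $V$ be the standard geometric representation of $W$, with simple roots
$\alpha_s$, invariant form $(\ ,\ )$ and roots $\Phi=\Phi^+\cup-\Phi^+$.
In the dual space $V^\vee$ we have
$$
C=\{p:p(\alpha_s)>0\text{ for }s\in S\},\qquad
\oC_J=\{p\in\oC:p(\alpha_s)=0\text{ for }s\in J\}.
$$
The Tits cone $U=W\oC$ is a convex cone. Its interior $U^\circ$ consists of
its points with finite stabilizer, and a compact subset of $U^\circ$ meets
finitely many closed chambers. A point $p\in U$ is negative on a finite
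number $k$ of positive roots, and $p\in w\oC$ for some $w$ of length $k$.

We identify $W$ with its Cayley graph. The distance $d(x,y)=\ell(x^{-1}y)$
counts the walls separating $xC$ from $yC$. The \emph{interval} $[x,y]$ is the
set of vertices on geodesics from $x$ to $y$. Let $V_J$ be the span of the
$\alpha_s$ with $s\in J$, and let ${}^JW$ be the set of minimal representatives
of $W_J\backslash W$. For $u\in W_J$ and $x\in{}^JW$, the element of $W_J$
nearest to $ux$ is $u$, and restriction to $V_J$ maps $uxC$ into the open
chamber of $W_J$ indexed by $u$.

Call $A\subseteq U$ \emph{small} if it lies in a finite union of closed
chambers.

\begin{lemma}\label{lem:small}
A set is small if and only if it lies in the convex cone generated by
finitely many points of $U$. If $A\subseteq U^\circ$ is small, then $Y(A)$ is
finite.
\end{lemma}

\begin{proof}
Closed chambers are finitely generated cones. Conversely, if $N$ is the finite
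set of positive roots on which one of $p_1,\dots,p_m\in U$ is negative, then
each point of the cone generated by the $p_j$ lies in some $w\oC$ with
$\ell(w)\le|N|$. Finally, the closed chambers through a point of
$w\oC\cap U^\circ$ have the form $wu\oC$ with $u$ in a finite $W_J$.
\end{proof}

\begin{lemma}\label{lem:segment}
A line segment from $x\oC$ to $y\oC$ lies in $\bigcup_{v\in[x,y]}v\oC$.
\end{lemma}

\begin{proof}
A generic segment from $xC$ to $yC$ crosses exactly the walls separating these
chambers, one at a time. The chambers that it meets therefore form a geodesic.
The general case follows by taking limits, since $[x,y]$ is finite.
\end{proof}

\begin{lemma}\label{lem:roots}
For $p\in U^\circ$ and $c\in\R$, only finitely many $\beta\in\Phi^+$ satisfy
$p(\beta)\le c$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $p-\varepsilon\rho\in U$. Then
$p(\beta)\ge\varepsilon\rho(\beta)$ for all but finitely many
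$\beta\in\Phi^+$. So the roots in question form a bounded set, and their
reflections lie in a compact subset of $\mathrm{GL}(V)$. Now use that $W$ is
discrete in $\mathrm{GL}(V)$.
\end{proof}

\section{Orbits of reflection subgroups}\label{sec:hulls}

Let $R$ be a finitely generated reflection subgroup of $W$. We use the
following facts from \cite[\S\S1.5--1.7]{Dy}. The group $R$ has a finite
canonical set of simple roots $\Pi_R=\{\beta_1,\dots,\beta_k\}\subseteq\Phi^+$,
whose reflections $t_i$ are Coxeter generators of $R$. For $i\neq j$ we have
$(\beta_i,\beta_j)=-\cos(\pi/m)$ if $t_it_j$ has finite order $m$, and
$(\beta_i,\beta_j)\le-1$ otherwise. If $t_ir$ is longer than $r$ in $R$, then
$r^{-1}\beta_i\in\R_{\ge0}\Pi_R$. The cone
$$
\Omega:=\{p\in V^\vee:p(\beta_i)\ge0\text{ for all }i\}
$$
contains a chamber from each $R$-orbit of chambers, and
$\Pi_{x^{-1}Rx}=x^{-1}\Pi_R$ if $xC\subseteq\Omega$.

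For $\gamma\in V$ write $\gamma^\flat:=(\gamma,\cdot)\in V^\vee$, so that
$t_ip=p-2p(\beta_i)\beta_i^\flat$. Let $L:=\sum_i\R_{\ge0}\beta_i^\flat$.
Dyer proved that the imaginary cone of $R$ is contained in that of $W$
\cite[Theorem~6.3 and \S12]{Dy}. We need this in the form
\begin{equation}\label{eq:dyer}
\gamma\in\R_{\ge0}\Pi_R,\quad(\gamma,\beta_i)\le0\text{ for all }i
\quad\Longrightarrow\quad-\gamma^\flat\in U.
\end{equation}

\begin{lemma}\label{lem:hull}
If $p(\beta_i)>0$ for all $i$, then $Rp\subseteq p-L$ and
$(p-L)\cap\Omega\subseteq\conv(Rp)$.
\end{lemma}

\begin{proof}
If $t_ir$ is longer than $r$, then
$t_irp=rp-2p(r^{-1}\beta_i)\beta_i^\flat\in rp-L$. The first inclusion follows
by induction.

Let $x=p-\gamma^\flat\in\Omega$, where $\gamma=\sum_ic_i\beta_i$ and
$c_i\ge0$. Assume first that all $x(\beta_i)$ are positive. Then there is
$m>0$ with $y(\beta_i)\ge m$ for all $i$ and all $y$ on the segment from $p$
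to $x$. For such $y$ we have
$$
y-\varepsilon\gamma^\flat
=y+\sum_i\frac{\varepsilon c_i}{2y(\beta_i)}\,(t_iy-y),
$$
which lies in $\conv(Ry)$ when $\varepsilon>0$ and
$\varepsilon\sum_ic_i\le2m$. Finitely many such steps lead from $p$ to $x$, so
$x\in\conv(Rp)$.

In general put $I:=\{i:x(\beta_i)=0\}$ and $\gamma_I:=\sum_{i\in I}c_i\beta_i$.
For $i\in I$,
$$
c_i\ge(\gamma_I,\beta_i)\ge(\gamma,\beta_i)=p(\beta_i)>0 .
$$
The symmetric matrix $(c_ic_j(\beta_i,\beta_j))_{i,j\in I}$ thus has positive
row sums and nonpositive entries off the diagonal, so it is positive definite.
Hence $R_I:=\langle t_i:i\in I\rangle$ is finite and fixes no nonzero vector
in the span of the $\beta_i$ with $i\in I$. For small $\varepsilon>0$, the
point $y:=x+\varepsilon\gamma_I^\flat$ lies in $p-L$ and is positive on
$\Pi_R$, so $y\in\conv(Rp)$ by the first case. As $R_I$ fixes $x$, the average
of $y$ over $R_I$ is $x$.
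\end{proof}

\begin{proposition}\label{prop:small}
Let $A\subseteq U$ be small, and suppose that $a\le p(\beta_i)\le b$ for all
$p\in A$ and all $i$, where $0<a\le b$. Then $(A-L)\cap\Omega$ is small.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:small} we may enlarge $A$ to the polyhedron cut out of a
finitely generated cone $P\subseteq U$ by these inequalities. We may assume
that it is nonempty. Then $Q:=(A-L)\cap\Omega$ is a nonempty polyhedron, and
$Q\subseteq\conv(RA)\subseteq U$ by Lemma~\ref{lem:hull}.

An element of the recession cone of $Q$ has the form $v-\gamma^\flat\in\Omega$,
with $v$ in the recession cone of $A$ and $\gamma\in\R_{\ge0}\Pi_R$. Here
$v\in P$ and $v$ vanishes on $\Pi_R$. Therefore $(\gamma,\beta_i)\le0$ for all
$i$, and $v-\gamma^\flat\in U$ by \eqref{eq:dyer}. Now $Q$ is the sum of a
polytope contained in $Q$ and its recession cone, which is finitely generated.
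So $Q$ is small by Lemma~\ref{lem:small}.
\end{proof}

\section{Geometrically finite subgroups}\label{sec:gf}

Throughout this section $B$ is a finite set of regular points.

\begin{lemma}\label{lem:closure}
Geometric finiteness is preserved by conjugation, commensurability and finite
intersections.
\end{lemma}

\begin{proof}
We have $\conv(wHw^{-1}B)=w\conv(Hw^{-1}B)$. If $H'\le H$ and $H=H'T$ with
$T$ finite, then $H'B\subseteq HB=H'(TB)$, and each coset $Hw$ is a finite
union of cosets of $H'$. Finally, a nonempty intersection $H_1w_1\cap H_2w_2$
is a coset of $H_1\cap H_2$.
\end{proof}

\begin{proposition}\label{prop:stab}
The pointwise stabilizer $Z$ of a finite set $\Psi\subseteq\Phi$ is
geometrically finite.
\end{proposition}

\begin{proof}
Let $B':=WB\cap C$. Lemma~\ref{lem:hull}, applied to $R=W$, shows that
$$
Q:=\conv(WB)\cap\oC=(\conv(B')-L)\cap\oC
$$
is a polyhedron. It lies in $U^\circ\cap\oC$, and so $Q\subseteq P+\oC$ for a
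polytope $P\subseteq U^\circ$. Let $c$ bound $|p(\beta)|$ for $p\in B$ and
$\beta\in\Psi$. Applying Lemma~\ref{lem:roots} to the vertices of $P$, we see
that
$$
\Theta:=\{\alpha\in\Phi:|p(\alpha)|\le c\text{ for some }p\in Q\}
$$
is finite.

Let $p\in\conv(ZB)\cap w\oC$. Then $|p(\beta)|\le c$ for $\beta\in\Psi$, and
$w^{-1}p\in Q$. Hence $w^{-1}\Psi\subseteq\Theta$. There are finitely many
maps $\Psi\to\Theta$, and the restriction of $w^{-1}$ to $\Psi$ determines
the coset $Zw$.
\end{proof}

We write $Z_R$ for the pointwise stabilizer of $\Pi_R$. It centralizes $R$.

\begin{proposition}\label{prop:refl}
If $R$ is a finitely generated reflection subgroup, then $R$, $RZ_R$ and the
normalizer $N_W(R)$ are geometrically finite. Moreover, $RZ_R$ has finite
index in $N_W(R)$.
\end{proposition}

\begin{proof}
Let $Z$ be $\{e\}$ or $Z_R$, and put $K:=\conv(RZB)$. Moving the points of $B$
by elements of $R$, we may assume that they are positive on $\Pi_R$. By
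Proposition~\ref{prop:stab}, or trivially if $Z=\{e\}$, we have $\conv(ZB)=ZA$
with $A$ small. The group $Z$ preserves $L$ and the functions
$p\mapsto p(\beta_i)$. So Proposition~\ref{prop:small} applies to $A$, and
Lemma~\ref{lem:hull} gives
$$
K\cap\Omega\subseteq(ZA-L)\cap\Omega=Z\bigl((A-L)\cap\Omega\bigr).
$$
Since $K=R(K\cap\Omega)$, the set $K$ is the $RZ$-orbit of a small subset of
$U^\circ$. By Lemma~\ref{lem:small}, $RZ$ is geometrically finite.

Each coset of $R$ in $N_W(R)$ contains an element $x$ with $xC\subseteq\Omega$,
and such an $x$ permutes the finite set $\Pi_R$. Hence $RZ_R$ has finite index
in $N_W(R)$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $W$ be irreducible affine, let $H\le W$, and let $E\subseteq W$ be finite.
Then $Y(\conv(HEC))$ is a finite union of cosets of $H$. In particular, $H$ is
geometrically finite.
\end{lemma}

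\begin{proof}
Here $U^\circ$ is an open half-space. Radial projection onto the Euclidean
space on which $W$ acts preserves convex hulls and maps chambers to alcoves.
The translations in $H$ form a subgroup $\Lambda$ of finite index. The image
of $HEC$, and hence its convex hull, lies within bounded distance of an affine
subspace with direction $\R\Lambda$, on which $\Lambda$ acts cocompactly.
\end{proof}

Put $H_r:=\{w\in W:d(w,H)\le r\}$, which is a finite union of cosets $Hw$.

\begin{lemma}\label{lem:cara}
Let $K=\conv(HB)$. Suppose that for every $r$ there is an $r'$ such that
$[x,y]\cap Y(K)\subseteq H_{r'}$ for all $x,y\in H_r$. Then $Y(K)$ is a finite
union of cosets of $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:segment} and induction on $j$, all convex combinations of
$j$ points of $HB$ lie in $H_{r_j}\oC$ for some $r_j$. By Carath\'eodory's
theorem, $j=|S|+1$ gives all of $K$. Now apply Lemma~\ref{lem:small}.
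\end{proof}

A subgroup $H$ is \emph{Morse} if, for every $\lambda$, all
$(\lambda,\lambda)$-quasigeodesics with endpoints in $H$ lie in a single $H_r$.
Lemma~\ref{lem:cara} shows that Morse subgroups are geometrically finite.

\begin{proposition}\label{prop:central}
The centralizer of any subset of $W$ is geometrically finite.
\end{proposition}

\begin{proof}
A subset has the same centralizer as a finite subset with the same span in
$\operatorname{End}(V)$. By Lemma~\ref{lem:closure} it suffices to treat one
element $g$, and we may assume that the smallest parabolic subgroup containing
$g$ is a standard one, $R=W_J$.

We first show that the centralizer $H'$ of $g$ in $W_J$ is geometrically
finite in $W_J$. The convex hull of a subset of a product lies in the product
of the hulls of its projections, so for this step we may take $W_J$
irreducible. The finite case is trivial and the affine case is
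Lemma~\ref{lem:affine}. Otherwise $\langle g\rangle$ has finite index in $H'$
by Krammer \cite[Corollary~6.3.10]{Kr}, and $g$ is a rank one isometry of the
Davis complex of $W_J$ by Caprace and Fujiwara \cite[Proposition~4.5]{CF}.
Its axis is then contracting \cite{BF} and hence Morse \cite{CS}. So
$\langle g\rangle$ is a Morse subgroup of $W_J$, which proves the claim.

The centralizer of $g$ in $W$ normalizes $R$, so it contains $H'Z_R$ with
finite index. By Proposition~\ref{prop:refl} we have
$Y(\conv(RZ_RB))=RZ_RE$ for a finite set $E$, which we may take in ${}^JW$.
Let $p\in\conv(H'Z_RB)\cap w\oC$, and write $w=uzx$ with $u\in R$, $z\in Z_R$
and $x\in E$. Then $zx\in{}^JW$, so $p|_{V_J}$ lies in the closed chamber of
$W_J$ indexed by $u$. Also $p|_{V_J}\in\conv(H'\cdot B|_{V_J})$. By the first
step, $u\in H'E'$ for a fixed finite set $E'\subseteq W_J$. Thus
$w\in H'Z_RE'E$, and $H'Z_R$ is geometrically finite.
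\end{proof}

\begin{proposition}\label{prop:relhyp}
Let $W$ be hyperbolic relative to a family of irreducible affine subgroups
$W_J$. Then every finitely generated undistorted subgroup $H$ is geometrically
finite.
\end{proposition}

\begin{proof}
Call the left cosets of these $W_J$ peripheral. For every $\lambda$ there is a
$\tau$ such that each $(\lambda,\lambda)$-quasigeodesic path $\sigma$ has the
following two properties.
\begin{enumerate}[label=(\alph*)]
\item A geodesic with the same endpoints lies within distance $\tau$ of the
union of $\sigma$ and the peripheral cosets at distance at most $\tau$ from
$\sigma$ \cite[\S4]{DS}.
\item If $\sigma$ runs from $x$ to a peripheral coset $P$, then it passes
within distance $\tau$ of the vertex of $P$ nearest to $x$ \cite[\S1]{Si}.
\end{enumerate}
As $H$ is undistorted, any two points of $H_r$ are joined by a
$(\lambda,\lambda)$-quasigeodesic path inside $H_\lambda$, where $\lambda$
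depends only on $r$. Put $K:=\conv(HB)$.

Fix a peripheral coset $P=gW_J$, with nearest point projection $\pi:W\to P$.
Applying (b) to paths from $Y(HB)$ to $g$ gives
$\pi(Y(HB))\subseteq P\cap H_r$ for some $r$. This set is a finite union of
orbits of $H\cap gW_Jg^{-1}$. The linear map $p\mapsto(g^{-1}p)|_{V_J}$ sends
$wC$ into the chamber of $W_J$ indexed by $g^{-1}\pi(w)$. By
Lemma~\ref{lem:affine}, $\pi(Y(K))$ is also contained in a finite union of
such orbits. Consequently, for each $\tau$, the elements of $Y(K)$ within
distance $\tau$ of $P$ are at bounded distance from $H$.

Now let $x,y\in H_r$. By (a), each element of $[x,y]$ lies in
$H_{\lambda+\tau}$ or within distance $\tau$ of a peripheral coset meeting
$H_{\lambda+\tau}$. These cosets form finitely many $H$-orbits, and $Y(K)$ is
$H$-invariant. So the hypothesis of Lemma~\ref{lem:cara} holds.
\end{proof}

This proves Theorem~\ref{thm:gf}, except for the converse of
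Proposition~\ref{prop:relhyp}, which is part of Corollary~\ref{cor:fp}.

\section{The complex of a convex set}\label{sec:complex}

A \emph{partial cube} is a connected graph $X$ that embeds isometrically in a
hypercube. Each coordinate defines a \emph{wall}, which divides $X$ into two
convex half-spaces. If $\Sep(x,y)$ is the set of walls separating $x$ and $y$,
then $d(x,y)=|\Sep(x,y)|$, and $x$ and $\Sep(x,y)$ determine $y$.
A \emph{cell} is a nonempty finite convex subgraph $F$ in which each vertex $a$
has an antipode $a'$, meaning that $[a,a']=F$.

Complexes of oriented matroids (COMs) were introduced by Bandelt, Chepoi and
Knauer \cite{BCK}. We call a partial cube $X$ a \emph{COM graph} if each vertex
lies in finitely many cells and each nonempty finite convex subgraph is the
tope graph of a COM. This is the meaning of a locally finite complex of
oriented matroids in Theorem~\ref{thm:cubes}. We need only the following
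results of \cite[Proposition~15]{BCK} and \cite{KM}, which are summarized in
\cite[\S3.1]{CGK}.
\begin{enumerate}[label=(P\arabic*)]
\item Cells are gated. Taking the antipode of the gate, we obtain for each
vertex $x$ and each cell $F$ a unique vertex $y_F(x)\in F$ with
$$
d(x,a)=d(x,y_F(x))-d(a,y_F(x))\qquad\text{for all }a\in F.
$$
\item The cells are the $1$-skeleta of the closed cells of a regular cell
complex, in which each nonempty finite convex subgraph spans a contractible
subcomplex.
\item A finite hyperplane arrangement in an open convex set defines a COM. Its
tope graph is the adjacency graph of the regions, and its cells are the sets
of regions around the faces. Convex subgraphs of tope graphs of COMs are tope
graphs of COMs, and so are the $1$-skeleta of finite CAT(0) cube complexes.
\end{enumerate}
Finite sets have finite convex hulls, so the whole complex in (P2) is
contractible. Automorphisms of $X$ act on its face poset and hence on the
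complex.

\begin{proposition}\label{prop:com}
Let $K\subseteq U^\circ$ be nonempty and convex. Then $Y(K)$ is an isometric
subgraph of $W$ and a COM graph. Its cells are the cosets $wW_J$ with
$w\oC_J\cap K\neq\varnothing$, and these are all the finite cosets $wW_J$
contained in $Y(K)$.
\end{proposition}

\begin{proof}
Let $P\subseteq K$ be a polytope. Choose an open convex neighbourhood
$P'\subseteq U^\circ$ of $P$ that meets only those closed faces $w\oC_J$ which
meet $P$. There are finitely many of these, and $Y(P)$ indexes the open
chambers meeting $P'$. Generic segments in $P'$ show that $Y(P)$ is isometric
in $W$. By (P3) it is the tope graph of a COM whose cells are the $wW_J$ with
$w\oC_J\cap P\neq\varnothing$.

The graph $Y(K)$ is the directed union of the graphs $Y(P)$. So it is isometric
in $W$, and each of its finite convex subgraphs is convex in some $Y(P)$. In
particular, each cell of $Y(K)$ is a cell of some $Y(P)$. Conversely, a finite
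coset $wW_J$ is a cell of $W$, and hence of any isometric subgraph containing
it. Finally, $w\oC_J\cap K\neq\varnothing$ implies that $wW_J$ is finite and
contained in $Y(K)$.
\end{proof}

\begin{corollary}\label{cor:fp}
A geometrically finite subgroup $H$ is finitely presented and undistorted.
There is a regular language of reduced words in $S$ that maps bijectively
onto $H$.
\end{corollary}

\begin{proof}
The group $H$ acts properly and cocompactly on the isometric subgraph
$Y=Y(\conv(H\rho))$ and on its contractible complex. This gives the first
statement.

Order $S$. For $y\in Y\setminus\{e\}$ let $s(y)$ be the least $s$ with
$\ell(ys)<\ell(y)$ and $ys\in Y$; it exists because $Y$ is isometric. Each
$y\in Y$ then has exactly one reduced word $s_1\cdots s_m$ such that
$s_1\cdots s_j\in Y$ and $s_j=s(s_1\cdots s_j)$ for all $j$. These conditions,
and membership in $H$, can be checked from two pieces of data: the coset in
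the finite set $H\backslash Y$, and the state of the Brink--Howlett automaton
for reduced words \cite{BH}, which determines the right descent set.
\end{proof}

\section{A Lefschetz identity for involutions}\label{sec:lefschetz}

Let $X$ be a COM graph and let $z$ be an automorphism with $z^2=1$. For a cell
$F=zF$ put $\epsilon(z,F):=\pm(-1)^{\dim F}$, with the sign $+$ if and only if
$z$ preserves the orientation of $F$. Fix a vertex $x$ and write $y_F=y_F(x)$.
Let $T(F)$ be the set of walls that separate some vertex of $F$ from both $x$
and $zx$. By (P1) we have $F\subseteq[x,y_F]$, so
\begin{equation}\label{eq:T}
T(F)=\Sep(x,y_F)\setminus\Sep(x,zx).
\end{equation}

\begin{lemma}\label{lem:lef}
For every finite set $T$ of walls,
$$
\sum_{F=zF,\ T(F)=T}\epsilon(z,F)=
\begin{cases}1,&T=\varnothing,\\0,&T\neq\varnothing.\end{cases}
$$
\end{lemma}

\begin{proof}
As $z$ preserves $\{x,zx\}$, the set $T(F)$ is $z$-invariant whenever $F$ is.
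We may therefore assume that $zT=T$. Let $X_T$ be the intersection of all
half-spaces that contain $x$ and $zx$ and whose wall is not in $T$. It is
convex, nonempty and $z$-invariant. It is finite, because only walls in
$T\cup\Sep(x,zx)$ separate its vertices. A cell $F$ lies in $X_T$ exactly when
$T(F)\subseteq T$. By (P2) and the Hopf trace formula,
$$
\sum_{F=zF,\ T(F)\subseteq T}\epsilon(z,F)=1 .
$$
The lemma follows by induction on $|T|$.
\end{proof}

\begin{theorem}\label{thm:lef}
For all vertices $x,y$ of $X$,
\begin{gather}
\sum_{F:\ y_F(x)=y}(-1)^{\dim F}=\delta_{xy},\label{eq:euler}\\
\sum_{F=zF}\epsilon(z,F)\,q^{2d(x,y_F)-d(y_F,zy_F)}=q^{d(x,zx)}.\label{eq:lef}
\end{gather}
\end{theorem}

\begin{proof}
For \eqref{eq:euler}, take $z=1$ and $T=\Sep(x,y)$ in Lemma~\ref{lem:lef}.
If $F=zF$, then $zy_F\in F$, and (P1) gives
$d(zx,y_F)=d(x,zy_F)=d(x,y_F)-d(y_F,zy_F)$. Counting walls with \eqref{eq:T},
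$$
2d(x,y_F)-d(y_F,zy_F)=d(x,y_F)+d(zx,y_F)=d(x,zx)+2|T(F)|.
$$
This exponent is at least $d(x,y_F)$, so the sum in \eqref{eq:lef} is a formal
power series. Group its terms by $T(F)$ and apply Lemma~\ref{lem:lef}.
\end{proof}

\section{Formulas of Steinberg type}\label{sec:formulas}

For a cell $F$, the Varchenko matrix $(q^{d(a,b)})_{a,b\in F}$ is the identity
at $q=0$, so it is invertible over $\Q(q)$. Let $M_F(q)$ be the inverse of
$(q^{-d(a,b)})_{a,b\in F}$. By (P1), the vector $(q^{d(x,a)})_{a\in F}$ is
$q^{d(x,y_F(x))}$ times row $y_F(x)$ of $M_F(q)^{-1}$. Hence, for $y\in F$,
\begin{equation}\label{eq:local}
\sum_{a\in F}q^{d(x,a)}M_F(q)_{ay}=
\begin{cases}q^{d(x,y)},&y=y_F(x),\\0,&\text{otherwise}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\widehat\Gamma$ act on a COM graph $X$ with finite vertex stabilizers.
Let $\Gamma\le\widehat\Gamma$ have finitely many vertex orbits
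$\Gamma x_1,\dots,\Gamma x_n$, and let
$\cc\subseteq\{z\in\widehat\Gamma:z^2=1\}$ be stable under conjugation by
$\Gamma$. Put
\begin{align*}
\bG_{ij}(q)&:=\sum_{y\in\Gamma x_j}q^{d(x_i,y)},\qquad
\bc_i(q):=\sum_{z\in\cc}q^{d(x_i,zx_i)},\\
\bD_{ij}(q)&:=\sum_{F\ni x_i}(-1)^{\dim F}
  \sum_{y\in F\cap\Gamma x_j}M_F(q)_{x_iy},\\
\be_i(q)&:=\sum_{F\ni x_i}\ \sum_{z\in\cc,\ zF=F}\epsilon(z,F)
  \sum_{y\in F}M_F(q^2)_{x_iy}\,q^{-d(y,zy)}.
\end{align*}
Then $\bG(q)=\bD(q)^{-1}$ and $\bc(q)=\bG(q^2)\be(q)$. In particular, all
entries of $\bG$ and $\bc$ are rational.
\end{proposition}

\begin{proof}
The sums defining $\bD$ and $\be$ are finite. They do not change if $x_i$ is
replaced by another vertex of its orbit. There are finitely many orbits of
cells, so the rearrangements below are valid in $\Q((q))$. By
\eqref{eq:local} and \eqref{eq:euler},
\begin{align*}
(\bG\bD)_{kj}
&=\sum_F(-1)^{\dim F}\sum_{y\in F\cap\Gamma x_j}
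  \sum_{a\in F}q^{d(x_k,a)}M_F(q)_{ay}\\
&=\sum_{y\in\Gamma x_j}q^{d(x_k,y)}\sum_{F:\ y_F(x_k)=y}(-1)^{\dim F}
 =\delta_{kj}.
\end{align*}
Likewise, writing $y_F=y_F(x_k)$ and using \eqref{eq:local} and \eqref{eq:lef},
\begin{align*}
\bigl(\bG(q^2)\be(q)\bigr)_k
&=\sum_{z\in\cc}\sum_{F=zF}\epsilon(z,F)\sum_{y\in F}q^{-d(y,zy)}
  \sum_{a\in F}q^{2d(x_k,a)}M_F(q^2)_{ay}\\
&=\sum_{z\in\cc}\sum_{F=zF}\epsilon(z,F)\,q^{2d(x_k,y_F)-d(y_F,zy_F)}
 =\bc_k(q).\qedhere
\end{align*}
\end{proof}

Theorem~\ref{thm:cubes} is the case $\widehat\Gamma=\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part we may take $\ast=\mathrm{id}$. The linear action of $\ast$
fixes $\rho$, so $\widehat\Gamma:=H\rtimes\langle\ast\rangle$ acts on $Y$,
with $z\ast$ acting as $w\mapsto zw^\ast$. By Proposition~\ref{prop:com} we
can apply Proposition~\ref{prop:formula} to $X=Y$, $\Gamma=H$ and the set
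$\{z\ast:z\in\cc\}$. Since $Y$ is isometric in $W$, the series $\bG$ and $\bc$
are those of the theorem.

The cells through $x_i$ are the finite cosets $F=x_iW_J\subseteq Y$. For these,
$\dim F=|J|$ and $M_F(q)_{x_i,x_iu}=m_J(u;q)$. This gives \eqref{eq:main1}.

Let $z\in\cc$ and put $h:=x_i^{-1}zx_i^\ast$. Then $z\ast$ preserves $F$ if
and only if $J=J^\ast$ and $h\in W_J$. In that case it moves $x_iu$ a distance
$\ell(u^{-1}hu^\ast)$, which has the parity of $\ell(h)$. The cell $F$ is a
permutohedron in $V_J$, on which $z\ast$ acts by the linear map $h\circ\ast$.
This map has determinant $(-1)^{\ell(h)+|J|-r_\ast(J)}$. Hence
$\epsilon(z\ast,F)=(-1)^{r_\ast(J)+\ell(h)}$, and \eqref{eq:main2} follows.
\end{proof}

The depth of $\beta\in\Phi^+$ is
$\operatorname{dp}(\beta):=\min\{\ell(w):w\in W,\ w\beta\notin\Phi^+\}$.

\begin{corollary}\label{cor:roots}
Let $\Phi_R^+\subseteq\Phi^+$ be the set of positive roots of a finitely
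generated reflection subgroup $R$. Then
$\sum_{\beta\in\Phi_R^+}q^{\operatorname{dp}(\beta)}$ is rational.
\end{corollary}

\begin{proof}
The reflection in $\beta$ has length $2\operatorname{dp}(\beta)-1$
\cite[Lemma~1.2]{DM99}. Apply Theorems~\ref{thm:gf} and \ref{thm:main} to the
set of reflections in $R$.
\end{proof}

\begin{remark}\label{rem:sharp}
Finite generation alone does not make $H(q)$ rational. The product of two
universal Coxeter groups of rank $3$ contains $F_2\times F_2$, and hence a
finitely generated subgroup $H$ with undecidable membership problem \cite{Mi}.
If $H(q)$ were rational, we could compute the number of elements of $H$ of
each length, and then decide membership by enumerating $H$.
\end{remark}

\begin{example}
Take the group of the last example of \cite{DM26}, with
$m_{12}=m_{23}=m_{24}=m_{34}=3$ and $m_{13}=m_{14}=2$, and let
$H:=\langle s_1,\,s_3s_2s_3,\,s_4\rangle$. This is a reflection subgroup of
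type $(2,3,\infty)$. Its first two generators are conjugate in $H$ but have
different lengths in $W$.

The conjugate $\Gamma:=s_3Hs_3=\langle s_1,s_2,s_3s_4s_3\rangle$ is the fixed
subgroup of the diagram automorphism exchanging $s_3$ and $s_4$. Let $K$ be the
fixed set of this automorphism in $U^\circ$. By Proposition~\ref{prop:com},
the maximal cells of $Y(K)$ are the $\Gamma$-translates of the hexagon $W_{12}$
and the prism $W_{134}$, which share the edge $W_1$. The vertex orbits are
represented by $e,s_3,s_4$, and $H(q)=\bG_{22}(q)$.

The matrix $\bG$ of the prism alone is
$$
P(q)=(1+q)^2\begin{pmatrix}1-q+q^2&q&q\\q&1&q^2\\q&q^2&1\end{pmatrix}.
$$
Let $\cc$ be the set of reflections in $\Gamma$ and put $v:=(1,0,0)^T$. Apply
Proposition~\ref{prop:formula} to the prism, the hexagon and their common edge.
By inclusion--exclusion,
\begin{align*}
\bD(q)&=P(q)^{-1}-\frac{q}{1+q+q^2}\,vv^T,\\
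\be(q)&=P(q^2)^{-1}(q+q^3,\,2q,\,2q)^T+\frac{q(1-q^2)}{1+q^2+q^4}\,v.
\end{align*}
It follows that
$$
H(q)=(1+q)^2+\frac{q^3(1+q)^4}{1-q^4-q^5}=1+2q+q^2+q^3+4q^4+6q^5+\cdots,
$$
and that the reflections in $H$ are counted by
$$
\bc_2(q)=2q+\frac{q^3(1+q^2)^2(1+q^4)}{1-q^8-q^{10}}
=2q+q^3+2q^5+2q^7+2q^9+\cdots.
$$
\end{example}

\end{document}
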